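\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand \R {\mathbb{R}}
\newcommand \Oh {\mathcal{O}}
\newcommand \eps {\varepsilon}
\newcommand \cE {\mathcal{E}}
\newcommand \cJ {\mathcal{J}}
\newcommand \cM {\mathcal{M}}
\newcommand \cN {\mathcal{N}}
\newcommand \cP {\mathcal{P}}
\newcommand \cS {\mathcal{S}}
\newcommand \Rf {R_{\mathrm{f}}}

\DeclareMathOperator \supp {supp}
\DeclareMathOperator \WFh {WF_{\textit{h}}}
\DeclareMathOperator \Op {Op}
\DeclareMathOperator \Id {Id}
\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}
\DeclareMathOperator \tr {tr}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\title{Extending cutoff resolvent estimates without loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bound $a \gg 1/h$ for the semiclassical cutoff resolvent at an energy $E>0$ implies the bound $a/(1-a|\lambda-E|)$ for its meromorphic continuation, provided the cutoff equals one on an explicit ball. For smaller cutoffs, and for rough potentials, this holds with an exponentially small correction which cannot be dropped. We also construct a smooth potential whose resolvent is $\Oh(\log(1/h)/h)$ on an interval of energies, but which has resonances within $\Oh(h/\log(1/h))$ of the middle of that interval.
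\end{abstract}

\maketitle

\section{Introduction}

Let
\[
P = -h^2\Delta + V(x), \qquad R(\lambda) = (P-\lambda)^{-1}, \qquad N(\lambda) = \|\chi R(\lambda)\chi\|_{L^2(\R^n) \to L^2(\R^n)},
\]
where $V \in L^\infty(\R^n;\R)$ vanishes for $|x|>R_0$, and $\chi \in C_0^\infty(\R^n;\R)$ equals $1$ near $\{|x| \le R_0\}$. Fix $E>0$. Near $E$, $\chi R(\lambda)\chi$ always means the meromorphic continuation from $\{\im \lambda>0\}$. Thus $N(E) = \|\chi R(E+i0)\chi\|$, and $N=\infty$ at resonances. For the resolvent of a closed operator, the Neumann series turns a bound $a$ at $E$ into the bound $a/(1-a|\lambda-E|)$ at $\lambda$. We show that the cutoff resolvent obeys the same inequality, although it does not obey the resolvent identity. For smooth $V$ the size of the cutoff which is needed is the radius $R_1 \ge R_0$ given by
\[
R_1^2 = \max_{0 \le s \le R_0} \Big( s^2 + \frac 1E \int_s^{R_0} \max_{|\omega|=1} \partial_r \big(r^2 V(r\omega)\big)\, dr \Big).
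\]

\begin{thm}\label{t:1}
There exist $C_0, c, h_0>0$, depending only on $n$, $E$, $R_0$ and $\chi$, such that if $0<h\le h_0$ and $a \ge C_0/h$, then
\begin{equation}\label{e:init}
N(E) \le a
\end{equation}
implies
\begin{equation}\label{e:fin}
N(\lambda) \le \frac{a}{1-\kappa a|\lambda - E|}, \qquad |\lambda - E| < \frac 1{\kappa a},
\end{equation}
with $\kappa = 1+e^{-c/h}$. If $V \in C_0^\infty(\R^n)$ and $\chi = 1$ near $\{|x| \le R_1\}$, then the same is true with $\kappa = 1$, with $C_0$ and $h_0$ now depending also on $V$.
\end{thm}

In particular, a resonance $z$ with $|z-E|<h/(2C_0)$ forces $N(E) \ge 1/(\kappa|z-E|)$. No upper bound on $a$ is assumed. Testing on a truncated plane wave shows that $N(E) \ge 1/(Ch)$ always, so the condition $a \ge C_0/h$ costs at most a constant factor, and it costs nothing when $ha \to \infty$.

The estimate \eqref{e:fin} is optimal at every distance from $E$, and the radius $R_1$ is optimal for a class of radial potentials.

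\begin{thm}\label{t:2}
\textup{(a)} For any $n$ and $E$ there is $V \in C_0^\infty(\R^n)$ such that $a=N(E)$ obeys $ha \to \infty$ and $N(E+t/a) = (1+o(1))\,a/(1-t)$ as $h \to 0$, for each $t \in (0,1)$.

\textup{(b)} Let $n \ge 2$, let $V \in C_0^\infty(\R^n)$ be radial, and put $H(r) = r^2(E-V(r))$. Suppose that for some $r_* \in (0,R_0)$, $H$ is nondecreasing on $[0,r_*]$ and $H<H(r_*)$ on $(r_*,R_0]$. Then $R_1>R_0$. If $\chi$ is radial, $0 \le \chi \le 1$, and $\supp \chi \subset \{|x|<R_1\}$, then there are $C>0$ and a sequence $h \to 0$ along which $a = N(E) \ge e^{1/(Ch)}$ and \eqref{e:fin} is false for $\kappa = 1+e^{-C/h}$.
\end{thm}

One may hope for a larger region when \eqref{e:init} holds on a whole interval of energies with $a = C\log(1/h)/h$. By Bony-Burq-Ramond \cite{bbr} this is the smallest bound compatible with trapping. Theorem \ref{t:1} then gives a resonance free strip of width $h/(C\log(1/h))$, while for hyperbolic trapping as in Nonnenmacher-Zworski \cite{nz} and Wunsch-Zworski \cite{wz} there is one of width $h/C$. Moreover a strip of width $h/C$ with polynomial estimates implies the logarithmic bound: see Burq \cite{b04} and Ingremeau \cite{i}. The converse turns out to be false.

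\begin{thm}\label{t:3}
There exist $V \in C_0^\infty(\R^2;\R)$ and $\delta>0$ such that for any $\chi$, and for all sufficiently small $h$,
\begin{equation}\label{e:log}
N(E) \le C\frac{\log(1/h)}h, \qquad |E-1| \le \delta,
\end{equation}
while $P$ has a resonance $z$ with
\begin{equation}\label{e:res}
|z-1| \le \frac{Ch}{\log(1/h)}.
\end{equation}
\end{thm}

Datchev \cite{d12} proved that, for smooth $V$ and polynomially bounded $a$, \eqref{e:init} implies $N(\lambda) \le Ca$ for $|\lambda-E| \le 1/(Ca)$. The polynomial restriction can be removed using the resolvent identities of Vodev \cite{v} (see also \cite[Chapter 6]{dz}). Both methods leave an unspecified constant $C$. The same is true of the comparison of different cutoffs by Bony-Petkov \cite{bp}, and of the lower bound $N(\re z) \ge 1/(C|\im z|)$ of Datchev-Dyatlov-Zworski \cite{ddz} for narrow isolated resonances. For radial potentials $R_1$ is the threshold radius which Datchev-Jin \cite{dj} found for exterior resolvent estimates.

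Resonances of width $h/\log(1/h)$ generated by homoclinic sets of maximal dimension were described by Bony-Fujii\'e-Ramond-Zerzeri \cite{bfrz}. The resonances in Theorem \ref{t:3} are of this type, and the limiting operator at the end of the proof is essentially theirs. What is new is that they can coexist with \eqref{e:log} on both sides of the critical energy. A related effect for the damped wave equation is due to Burq-Christianson \cite{bc}.

To prove Theorem \ref{t:1} we differentiate $N$, using a function which attains the norm. The mass of that function away from the potential enters with a favorable sign, and it absorbs the errors by a Carleman estimate in the style of Burq \cite{b02}, Cardoso-Vodev \cite{cv} and Datchev \cite{d14}. Theorems \ref{t:2}(a) and \ref{t:3} use the gluing parametrix of Datchev-Vasy \cite{dv1}. We use the basic results of semiclassical analysis, as in \cite{z} and \cite[Appendix E]{dz}, without comment.

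\section{Proof of Theorem \ref{t:1}}\label{s:2}

Put $T(\lambda) = \chi R(\lambda)\chi$. Let $|\lambda - E| \le h$ and suppose $C_0/h \le N = N(\lambda)<\infty$, where $C_0 \ge 1$. The operator $T$ is compact and has a symmetric kernel. Hence $f \mapsto \overline{Tf}$ is compact and selfadjoint on $L^2$ regarded as a real Hilbert space. It anticommutes with $i$, so there is $f$ with $\|f\|=1$ and $Tf = N\bar f$. The function $u = N^{-1}R(\lambda)\chi f$ obeys
\begin{equation}\label{e:u}
(P-\lambda)u = N^{-1}\chi^2 \bar u, \qquad \|\chi u\| = 1.
\end{equation}
Put $Q = N^{-2}\int f\, T'(\lambda) f\,dx$. For fixed $h$ and $\mu \to \lambda$ we have
\begin{equation}\label{e:diff}
N(\mu) \ge \Big|\int f\, T(\mu) f\,dx\Big| = |N + (\mu-\lambda)N^2Q| + \Oh(|\mu-\lambda|^2).
\end{equation}
We will show that, if $C_0$ is large and $h$ is small,
\begin{equation}\label{e:Q}
|Q| \le \kappa.
\end{equation}

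\begin{proof}[Proof that \eqref{e:init} and \eqref{e:Q} $\Longrightarrow$ \eqref{e:fin}]
Restrict $N$ to a segment in $\{|\lambda-E| \le h\}$. It is locally Lipschitz away from resonances. Where it is differentiable and at least $C_0/h$, using \eqref{e:diff} in both directions gives $|N'| \le \kappa N^2$. So the continuous function $\min(1/N,h/C_0)$ is Lipschitz with constant $\kappa$. It is at least $1/a$ at $E$, and therefore $1/N(\lambda) \ge 1/a - \kappa|\lambda-E|$.
\end{proof}

To compute $Q$, take $\psi_0, \psi \in C_0^\infty(\R^n;[0,1])$, with $\psi_0 = 1$ near $\{|x| \le R_0\}$ and $\psi = 1$ near a closed ball $B_0 \supset \supp \psi_0$ centered at $0$. Let $\Rf(\lambda) = (-h^2\Delta-\lambda)^{-1}$ and
\[
Z(\lambda) = \Rf(\lambda)(1-\psi)\Rf(\lambda) = \Rf'(\lambda) - \Rf(\lambda)\psi \Rf(\lambda).
\]
The last expression continues $Z$ across the real axis. We have $(1-\psi_0)u = \Rf(\lambda)v$ and
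\begin{equation}\label{e:Qform}
Q = \int \psi u^2\,dx + \int v\,Z(\lambda)v\,dx, \qquad v = -[P,\psi_0]u + N^{-1}(1-\psi_0)\chi^2\bar u.
\end{equation}
Indeed, with $f$ and the number $N$ frozen, and with $\chi f$ written for $\chi^2 \bar u$, this is the identity $Q = \int u^2$ when $\im \lambda>0$, and both sides are meromorphic.

The free cutoff resolvent is $\Oh(1/h)$ for $|\lambda-E| \le 3h$ (see e.g. \cite[Proposition 3.1]{nsz}). By the Cauchy estimates, for any ball $B$,
\begin{equation}\label{e:Z1}
\|1_B Z(\lambda) 1_B\| \le C_B h^{-2}, \qquad |\lambda-E| \le 2h.
\end{equation}
On $B_0$ we have more:
\begin{equation}\label{e:Z2}
\|1_{B_0} Z(\lambda) 1_{B_0}\| = \Oh(h^\infty), \qquad |\lambda-E| \le h.
\end{equation}
To see this, let first $\im \lambda>0$. For $x,x' \in B_0$ the kernel of $Z$ is
\[
h^{-n-1}\int (1-\psi(y))\, e^{i\sqrt\lambda(|x-y|+|x'-y|)/h}\, b(|x-y|)\,b(|x'-y|)\,dy,
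\]
where $b$ is a symbol of order $(1-n)/2$, uniformly in $h$ and $\lambda$. The derivative of $|x-y|+|x'-y|$ with respect to $|y|$ has a positive lower bound on $\supp(1-\psi)$, so each integration by parts in $|y|$ gains a factor $h/|y|$. This gives $\Oh(h^\infty)$ uniformly on the upper half of the disc $|\lambda-E| \le 2h$. Then \eqref{e:Z2} follows from \eqref{e:Z1} and the two constants theorem.

Now fix $r_1<r_2<r_3$ with $\chi = 1$ on $\{|x| \le r_3\}$. We take $r_1>R_0$ in the first case of the Theorem, and $r_1>R_1$ in the second. Put $m_j = \int_{|x|>r_j}|\chi u|^2$. We will show that
\begin{equation}\label{e:mass}
m_1 \le C(m_2 + \kappa - 1),
\end{equation}
with $C$ independent of $C_0$. By \eqref{e:u},
\begin{equation}\label{e:ineq}
|(P-E)u| \le 2h|u| \quad \text{for } |x| \le r_3.
\end{equation}
Consequently the norm of $h\nabla u$ on a compact subset of $\{R_0<|x|<r_3\}$ is controlled by the norm of $u$ on any neighborhood of that set.

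\begin{proof}[Proof that \eqref{e:mass} $\Longrightarrow$ \eqref{e:Q}]
Choose $\psi_0 = 1$ near $\{|x| \le r_1\}$ and $\supp \psi \subset \{|x|<r_2\}$. Then $|\int \psi u^2| \le 1-m_2$. The first term of $v$ is supported in $B_0$ and has norm at most $Ch\sqrt{m_1}$. The second has norm at most $C\sqrt{m_1}/N \le Ch\sqrt{m_1}/C_0$. Hence \eqref{e:Qform}, \eqref{e:Z1} and \eqref{e:Z2} give
\[
|Q| \le 1 - m_2 + C(h+C_0^{-1})m_1 \le 1 - m_2 + C(h+C_0^{-1})(m_2+\kappa-1).
\]
This is at most $\kappa$ once $C(h+C_0^{-1}) \le 1$.
\end{proof}

\begin{proof}[Proof of \eqref{e:mass}]
Let $r=|x|$. Primes denote $\partial_r$, and in this proof norms are those of $L^2(\mathbb S^{n-1})$. For a weight $\varphi(r)$ with $\varphi'$ Lipschitz, put $w = e^{\varphi/h}r^{(n-1)/2}u$ and
\[
\cE(r) = r^2\|hw'\|^2 - h^2\langle \Lambda w,w\rangle + \langle r^2(E+\varphi'^2-V)w,w\rangle,
\]
where $\Lambda = -\Delta_{\mathbb S^{n-1}} + (n-1)(n-3)/4 \ge -1/4$. Since
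\[
G := e^{\varphi/h}r^{(n-1)/2}(P-E)u - h\varphi''w = -h^2w'' + 2h\varphi'w' + (h^2r^{-2}\Lambda+V-E-\varphi'^2)w,
\]
on any interval where $V$ is smooth we have, almost everywhere,
\begin{equation}\label{e:energy}
\cE' = (2r + 4r^2\varphi'/h)\|hw'\|^2 + \big\langle \big(r^2(E+\varphi'^2-V)\big)'w,w\big\rangle - 2r^2\re\langle G,w'\rangle.
\end{equation}
Suppose that $\varphi_0'$ is Lipschitz and that, for some $\delta>0$,
\begin{equation}\label{e:weight}
\varphi_0' \ge 0, \qquad \varphi_0 = 0 \text{ for } r \ge r_1, \qquad \big(r^2(E+\varphi_0'^2-V)\big)' \ge 2\delta r.
\end{equation}
Take $\varphi = \varphi_0 + Ahr$. By \eqref{e:ineq}, $\|G\| \le Mh\|w\|$ for $r \le r_3$, with $M$ independent of $A$. The last term of \eqref{e:energy} is therefore bounded in size by $4Ar^2\|hw'\|^2 + M^2r^2\|w\|^2/(4A)$. Fixing $A$ large and then taking $h$ small, we get $\cE' \ge \delta r\|w\|^2$. We integrate from $r'<r_1$ to $r$, use $\cE(r) \le C(\|w\|^2+\|hw'\|^2)$, and average over $r$ in the middle third of $[r_2,r_3]$. The result is
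\begin{equation}\label{e:carl}
m_1 - m_2 \le Cm_2 + C|\cE(r')|.
\end{equation}

In the first case we work in $r>R_0$, where $V=0$. There $\varphi_0' = \delta(r_1-r)_+$ satisfies \eqref{e:weight} for small $\delta$. As $\varphi_0<0$ on $(R_0,r_1)$, the average of $|\cE(r')|$ over the middle third of that interval is at most $e^{-c/h}$. This gives \eqref{e:mass}, with constants independent of $V$.

In the second case $u$ is smooth, so $\cE(r') \to 0$ as $r' \to 0$. It is enough to satisfy \eqref{e:weight} on all of $(0,r_3)$. Let
\[
H(r) = Er^2 + \int_r^\infty \max_{|\omega|=1}\partial_s\big(s^2V(s\omega)\big)\,ds,
\]
so that $(r^2(E-V))' \ge H' \ge -Cr$. By the definition of $R_1$ we have $H \le H(R_1)$ on $[0,R_1]$. Put
\[
k(r) = \begin{cases} H(R_1)-H(r)+\delta(1+r^2), & r \le R_1,\\ \delta(1+R_1^2)(r_1-r)_+^2/(r_1-R_1)^2, & r \ge R_1, \end{cases}
\qquad \varphi_0' = \min\big(\tau,\sqrt{k}/r\big).
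\]
Then $\varphi_0'$ is Lipschitz. For $\delta$ small $(H+k)' \ge 2\delta r$, and for $\tau$ large $(H+\tau^2r^2)' \ge 2\delta r$. So \eqref{e:weight} holds, and \eqref{e:carl} gives $m_1 \le Cm_2$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:3}

We first recall the parametrix of \cite{dv1,d12}. Take $\chi_K \in C^\infty(\R;[0,1])$ equal to $1$ near $r \le 0.2$ and to $0$ near $r \ge 0.3$. Put $\chi_\infty = 1-\chi_K$, $\tilde\chi_K(r) = \chi_K(r-0.1)$ and $\tilde\chi_\infty(r) = \chi_\infty(r+0.1)$, all regarded as functions of $r=|x|$. Let $R_K$ and $R_\infty$ be the resolvents of operators $P_K$ and $P_\infty$ which agree with $P$ for $r \le 0.5$ and for $r \ge 0.1$ respectively. Put
\[
F = \tilde\chi_KR_K\chi_K + \tilde\chi_\infty R_\infty\chi_\infty, \qquad A_K = [P,\tilde\chi_K]R_K\chi_K, \qquad A_\infty = [P,\tilde\chi_\infty]R_\infty\chi_\infty.
\]
Then $(P-\lambda)F = \Id + A_K + A_\infty$ and $A_K^2 = A_\infty^2 = 0$. Hence, on functions supported in a fixed large ball,
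\begin{equation}\label{e:glue}
F(\Id - A_\infty) = R(\lambda)(\Id+A_K)(\Id - A_KA_\infty),
\end{equation}
first for $\im\lambda>0$ and then by continuation.

\begin{proof}[Proof of \textup{(a)}]
Take $V$ radial, equal to $E+r^4$ for $r \le 1/2$ and greater than $E$ for $0<r \le 1$. For $r \ge 1$ let $V' \le 0$, with strict inequality where $V=E$. Let $P_K = -h^2\Delta+E+r^4$, whose lowest eigenvalue is $E+\mu h^{4/3}$ for a constant $\mu>0$. Let $P_\infty = P+U$, where $U \ge 0$ is smooth, supported in $r<0.1$, and positive at $0$. This operator is nontrapping at energy $E$.

For $\lambda = E+t\mu h^{4/3}$, with $t$ in a compact subset of $[0,1)$, we have $\|R_K\| = h^{-4/3}/((1-t)\mu)$ and $\|\chi R_\infty\chi\| \le C/h$. The commutators are supported in the classically forbidden region, so $A_K$ and $A_\infty\chi$ are $\Oh(h^\infty)$. Since the ground state of $P_K$ concentrates at $0$, \eqref{e:glue} gives $N(\lambda) = (1+o(1))h^{-4/3}/((1-t)\mu)$, uniformly in $t$.
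\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We have $ER_1^2 = H(r_*)>H(R_0) = ER_0^2$. Put
\[
S(r) = \int_{r_*}^r \big(H(r_*)-H(s)\big)_+^{1/2}\,\frac{ds}s, \qquad S_1 = S(R_1) = \max S.
\]
Fix $\rho<R_1$ with $\supp\chi \subset \{r<\rho\}$, so that $S(\rho)<S_1$. We write $A \lesssim B$ for $A \le e^{o(1/h)}B$, and $[y] = |y|+|hy'|$.

Separation of variables reduces $P-E$ to the operators $-h^2\partial_r^2 + (\nu-H)/r^2$, where $\nu$ is an eigenvalue of $h^2\Lambda$. Suppose $\nu \le H(r_*)+o(1)$ and
\[
-h^2y'' + r^{-2}(\nu-H)y = g,
\]
with $r^{(1-n)/2}y$ smooth up to $r=0$. Then
\begin{gather}
[y](r) \lesssim e^{|S(r)-S(r')|/h}\big([y](r')+\|g\|\big), \qquad r,r' \in [r_*,R_1+3], \label{e:g1}\\
\|y\|_{L^2(0,r_*)} \lesssim [y](r_*)+\|g\|. \label{e:g2}
\end{gather}
For \eqref{e:g1}, apply Gronwall's inequality to $|hy'|^2+(r^{-4}(\nu-H)^2+\eps)^{1/2}|y|^2$, with $\eps>0$ arbitrarily small. For \eqref{e:g2}, use \eqref{e:energy} with $\varphi=0$, together with $H' \ge 0$, to bound $\int_0^{r_*}r|hy'|^2$, and then apply Hardy's inequality. For $r \ge R_1+1$ the function $E-\nu/r^2$ is monotone and bounded below. So if $g=0$ there, then $[y]$ is comparable there to the amplitude of $y$ at infinity.

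We first find a sequence $h \to 0$ along which
\begin{equation}\label{e:big}
N = N(E) \gtrsim e^{2S_1/h}.
\end{equation}
Fix $\rho' \in (\rho,R_1)$. For each large degree of spherical harmonics, choose $h$ so that $E$ is the lowest Dirichlet eigenvalue of the corresponding radial part of $P$ on $(0,\rho')$. This is possible because that eigenvalue increases continuously with $h$, from $\min V<E$ to infinity. As the degree grows, the variational principle gives $h \to 0$ and $\nu \to H(r_*)$. By Agmon estimates the real normalized eigenfunction $y_0$ has $\|\chi y_0\| \to 1$ and $[y_0](\rho') \lesssim e^{-S(\rho')/h}$. Continue $y_0$ as a solution on $(0,\infty)$. By \eqref{e:g1} its amplitude at infinity is $A \lesssim e^{(S_1-2S(\rho'))/h}$. The imaginary part of the outgoing Green function is $y_0(r)y_0(r')/(h\sqrt EA^2)$, so $N \gtrsim e^{(4S(\rho')-2S_1)/h}$. A diagonal sequence with $\rho' \to R_1$ gives \eqref{e:big}.

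Now take $u$ as in \eqref{e:u} with $\lambda=E$. We may take it to be $r^{(1-n)/2}y(r)$ times a real normalized spherical harmonic, so that $g = N^{-1}\chi^2\bar y$. With the cutoffs used to prove \eqref{e:Q}, the formula $(1-\psi_0)u = \Rf v$ shows that $\|y\|_{L^2(0,R_1)} \le C$. Hence $\nu \le H(r_*)+o(1)$: otherwise, along a subsequence, all of $(0,R_1)$ would be uniformly forbidden and $\|\chi y\|$ would tend to $0$. Multiplying the equation by $\bar y$ and integrating gives
\begin{equation}\label{e:wr}
h^2|\im (\bar yy')| \le 1/N.
\end{equation}
Since $y$ is outgoing, it follows that $[y]^2 \le C/(hN)$ for $r \ge R_1+1$.

By \eqref{e:g2} there is $r' \in [r_*,\rho]$ with $[y](r') \gtrsim 1$. By \eqref{e:g1}, $[y] \gtrsim e^{-S(\rho)/h}$ on $[r_*,\rho]$. Using the equation to control $hy'$ by $y$ on an interval between $\supp \chi$ and $\rho$, we obtain
\[
\int_0^\rho(1-\chi^2)|y|^2 \gtrsim e^{-2S(\rho)/h}.
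\]
Choose $\alpha$ so that multiplication by $e^{i\alpha}$ makes the larger of $y(r')$ and $hy'(r')$ real, and put $y_1 = \im(e^{i\alpha}y)$. By \eqref{e:wr}, $[y_1](r') \lesssim 1/N$. Then \eqref{e:g1}, \eqref{e:g2} and \eqref{e:big} give $\|y_1\|_{L^2(0,R_1+3)} \lesssim e^{-S_1/h}$.

Finally we use \eqref{e:Qform} and \eqref{e:Z1} with radial cutoffs such that $\psi_0=1$ near $r \le R_1+1$ and $\supp\psi \subset \{r<R_1+3\}$. This gives
\[
|Q| \ge \int\psi(|y|^2-2y_1^2) - \frac C{hN} \ge 1 + e^{-(2S(\rho)+o(1))/h} - e^{-(2S_1+o(1))/h} > 1+e^{-2S_1/h}.
\]
By \eqref{e:diff}, with $(\mu-E)Q>0$ small, \eqref{e:fin} fails for $a=N$ and every $\kappa<|Q|$.
\end{proof}

\section{Proof of Theorem \ref{t:3}}

We use polar coordinates $(r,\theta)$ and the angular momentum $L = x_1\xi_2-x_2\xi_1$. A \emph{ray} is a trajectory of $p=|\xi|^2+V$ in $p^{-1}(1)$. The potential is a sum $V=V_1+V_2+V_3$ of a barrier, a lens and a prism. The lens sends a narrow fan of rays leaving the top of the barrier back to it, and this produces the resonances. The prism does not change where these rays go, but it spoils their return as soon as the energy is lowered.

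\subsection{The potential}

Recall that if $U$ is radial and $\varrho = r\sqrt{1-U}$ has positive derivative, then a ray for $U$ with angular momentum $J>0$ sweeps out the total angle
\begin{equation}\label{e:angle}
2\int_J^\infty \frac{J\,w(\varrho)\,d\varrho}{\varrho\sqrt{\varrho^2-J^2}}, \qquad w = \frac{d\log r}{d\log\varrho}.
\end{equation}

\emph{The barrier.} Let $V_1$ be radial, nonincreasing, supported in $r<1$, and equal to $1-r^2$ for $r \le 1/2$. Then $w_0 \le w \le 1$ for some $w_0>0$, so the angle \eqref{e:angle} lies in $[\pi w_0,\pi]$. Fix $d$ large. Then no ray for $V_1$ goes from
\[
\Omega = \{r \ge d/5,\ |\theta| \le 2/d\}
\]
to the unit disc and back to $\Omega$. (Incoming rays with $L=0$ converge to the origin.)

\emph{The lens.} Take $\beta \in C_0^\infty((-\infty,0);[0,1])$ with $|\beta'| \le 1$. We require that $\beta=1$ at exactly one point $s_*$, that all its derivatives vanish there, and that it be monotone on either side. For $0 \le \ell \le 1$, let $\beta_\ell(s)$ equal $\beta(s)$ for $s \ge s_*$, $1$ on $[s_*-\ell,s_*]$, and $\beta(s+\ell)$ for $s \le s_*-\ell$. For $0<J<1$ put
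\[
\Theta(J) = \beta_\ell(\log J)\big(\pi+2\arcsin (J/d)\big), \qquad \alpha(J) = \pi+2\arcsin(J/d)-\Theta(J),
\]
and extend $\Theta$ by zero. Since $d$ is large, $J\Theta'(J) \le 4$. Following Firsov (see \cite[\S 18]{ll}), define
\[
r(\varrho) = \varrho\exp\Big(-\frac1\pi\int_0^\infty\Theta(\varrho\cosh t)\,dt\Big).
\]
Writing $1=\tanh t+(1-\tanh t)$ under the integral, we see that
\[
w(\varrho) = 1-\frac1\pi\int_0^\infty (J\Theta')(\varrho\cosh t)\,dt \ge 1+\frac{\Theta(\varrho)-4\log2}\pi>0.
\]
Also $r(\varrho)/\varrho$ is a smooth function of $\varrho^2$, equal to $1$ for $\varrho \ge 1$. So we obtain $V_2 \in C_0^\infty$ by putting $V_2 = 1-\varrho^2/r(\varrho)^2$ on the circle of radius $r(\varrho)$ about $(d,0)$. Exchanging the integrals shows that \eqref{e:angle} equals $\pi+\Theta(J)$, so the lens turns a ray through the angle $\Theta(J)$.

A ray which leaves the origin at an angle $\theta>0$ and meets the lens has $J=d\sin\theta$. It turns clockwise through $\pi+2\theta-\alpha(J)$, and leaves the lens with
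\begin{equation}\label{e:L}
L = d\big(\sin(\theta-\alpha(J))-\sin\theta\big).
\end{equation}
It is then heading for the origin exactly when $\alpha(J)=0$, in which case it arrives from the angle $-\theta$. This happens for $\theta$ in a closed interval $I$, whose right endpoint $\theta_1$ is independent of $\ell$ and whose length tends to $0$ with $\ell$. The case $\theta<0$ is the mirror image.

\emph{The prism.} Take a nonzero $\phi \in C_0^\infty((-1,1)^2)$, odd in its first variable. Let $t_0(b)$ be the integral of $(|\nabla\Sigma_0|^{-2}-1)\,d\Sigma_0$ along the gradient line of $\Sigma_0(s,\theta) = s+\phi(s,\theta)$ which enters at $(-1,b)$. Here $\|\phi\|_{C^2}$ is small. By the Cauchy-Schwarz inequality $t_0(b) \ge 0$, with equality only if the line is straight and $\phi=0$ on it. Thus $t_0$ has compact support and is not identically zero. Translating $\phi$ in its second variable, we may assume $t_0'(0)<0$.

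For small $\mu>0$, pack $[\log(d/4),\log(d/3)]$ with as many disjoint intervals $(s_j-\mu,s_j+\mu)$ as possible. With $s=\log r$, put
\[
\Sigma = s+\mu\sum_j\phi\Big(\frac{s-s_j}\mu,\frac{\theta-\theta_1}\mu\Big), \qquad V_3 = 1-|\nabla_x e^\Sigma|^2.
\]
Since $e^\Sigma$ solves the eikonal equation, radial rays cross the prism along gradient lines of $\Sigma$. Because $\phi$ is odd, these lines are symmetric in each cell. So a radial ray, in either direction, comes out radial and with the same $\theta$. It is only delayed, by a time $D(\theta)$. Along the ray $dt = \frac12e^{2s-\Sigma}|\nabla_{s,\theta}\Sigma|^{-2}d\Sigma$, and rescaling each cell gives
\begin{equation}\label{e:delay}
D'(\theta_1) = \frac12\big(t_0'(0)+\Oh(\mu)\big)\sum_je^{s_j} \longrightarrow -\infty \quad \text{as } \mu \to 0.
\end{equation}

The prism deflects every ray only slightly. Indeed, it lies in a rectangle in $\Omega\cap\{r \le d/2\}$ of width $2d\mu$, and $|\nabla V_3| \le C\|\phi\|_{C^2}/(d\mu)$. Let $\vartheta$ be the angle between a ray and the long side of the rectangle, and let $x_\perp$ be the transverse coordinate. Then $|d\cos\vartheta| \le |\nabla V_3|\,|dx_\perp|$, and $x_\perp$ is monotone as long as $\sin\vartheta \ne 0$. So $\cos\vartheta$ varies by at most $C\|\phi\|_{C^2}$ on each such stretch, and the total deflection is $\Oh(\|\phi\|_{C^2}^{1/2})$, uniformly in $\mu$. We fix $\phi$ so small that a ray coming from the unit disc or from the lens keeps moving away from it after crossing the prism.

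Altogether we have the following properties.
\begin{enumerate}
\item[(i)] A ray leaving the unit disc can return to it only by way of the lens. No ray visits the lens twice. In each time direction, every ray either escapes or converges to the origin.
\item[(ii)] The rays converging to the origin in both directions, called homoclinic, are those which leave at an angle $\theta \in I\cup -I$. They return from the angle $-\theta$.
\end{enumerate}

\subsection{The return map}

For $r \le 1/2$ we use the symplectic coordinates $y=(x+\xi)/\sqrt2$, $\eta=(\xi-x)/\sqrt2$. In these, $\eps := p-1 = 2y\cdot\eta$, and the flow is $(e^{2t}y,e^{-2t}\eta)$. Let $\Lambda_+ = \{\eta=0\}$ and $\Lambda_- = \{y=0\}$. Near the homoclinic rays with $\theta = \pm\theta_1$, label an outgoing trajectory of energy $1+\eps$ by $(\theta,L)$, where now $\theta=\arg y$. Label a returning one by $(\theta',L')$, where $\theta'=\arg(-\eta)$. This defines a symplectic return map $\Psi_\eps\colon(\theta,L)\mapsto(\theta',L')$.

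By (ii), $\partial\theta'/\partial\theta=-1$ at $(\pm\theta_1,0)$ when $\eps=0$. So the image of $\{L=0\}$ is a graph $L'=G(\theta',\eps)$. Let $\tau$ be the time of flight from a level set of $|y|$ to a level set of $|\eta|$. With $t=\frac12\log|y|$ and $t'=-\frac12\log|\eta|$, the symplectic form is $d\eps\wedge dt+dL\wedge d\theta$ on departure and $d\eps\wedge dt'+dL'\wedge d\theta'$ on return. Its invariance gives $dL'\wedge d\theta' = dL\wedge d\theta+d\eps\wedge d\tau$. Hence $\partial_\eps G = \partial_{\theta'}\tau$ on $L=0$, and
\[
\pm\partial_\eps G(\pm\theta_1,0) = D'(\theta_1)+\Oh(1),
\]
uniformly in $\mu$ and $\ell$. Next, near $\pm\theta_1$ the function $\pm G(\theta',0)$ is a smooth positive multiple of $\alpha(d\sin|\theta|)$. This follows from \eqref{e:L}, because crossing the prism is a symplectic map which fixes $\{L=0\}$ pointwise, and so multiplies $L$ by a positive factor near that set.

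Let $M$ be given. By \eqref{e:delay} we can choose $\mu$, and then small intervals $U_\pm$ centered at $\pm\theta_1$, so that for small $\eps$
\begin{equation}\label{e:G}
\pm G(\theta',\eps) = q(\theta')\big(g(\theta')-\eps\gamma(\theta',\eps)\big) \ \text{ on } U_\pm, \qquad q \ge 1/2, \quad \gamma \ge M.
\end{equation}
Here $\log q$ and $\log\gamma$ have total variation at most $1$ on $U_\pm$, while $g \ge 0$ vanishes exactly on $\pm I$ and is monotone on either side of it. Since $V$ depends continuously on $\ell$ in $C^\infty$, these choices can be made uniformly for small $\ell$. We will choose $M$ first and $\ell>0$ last.

\subsection{Reduction to one dimension}

We use \eqref{e:glue} with $P_K = -h^2\Delta+1-r^2$ and $P_\infty = P-iW$, where $W \ge 0$ is smooth, supported in $r<0.1$, and positive at $0$. Write $\lambda = 1+2h\sigma$. It is enough to consider sequences $h \to 0$ along which
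\begin{equation}\label{e:seq}
\lambda \text{ is real and } \lambda \to 1, \qquad \text{or} \qquad \sigma = \Oh(1/\log(1/h)).
\end{equation}
Wavefront sets refer to such a sequence.

By (i), every ray escapes or enters $\{W>0\}$ in each time direction. So the nontrapping estimate and propagation of singularities apply to $R_\infty$ (see \cite[\S 5]{dv1} and \cite[Chapter 6 and Appendix E]{dz}). That is, $\|\chi R_\infty\chi\| \le C/h$ for $\lambda$ near $1$ with $|\im\lambda| \le h$, and for compactly supported $f$ the set $\WFh R_\infty f$ is contained in the union of $\WFh f$ and its forward rays, stopped when they enter $\{W>0\}$.

By Mehler's formula the kernel of $e^{-itP_K/h}$ is bounded by $C/(h\sinh 2t)$, so $\|\chi e^{-itP_K/h}\chi\| \le C\min(1,e^{-2t}/h)$. Integrating in $t$, we see that $\chi R_K\chi$ is holomorphic and $\Oh(h^{-2})$ for $\im\sigma \ge -1/2$. We also get the first of the following bounds, in which $\lambda$ is real and $\psi \in C_0^\infty(\R^2\setminus\{0\})$:
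\begin{equation}\label{e:model}
\begin{gathered}
\|\chi R_K\chi\| \le \frac{C\log(1/h)}h, \qquad \|\psi R_K\chi\|+\|\chi R_K\psi\| \le \frac{C\sqrt{\log(1/h)}}h,\\
\|\psi R_K\psi\| \le \frac Ch.
\end{gathered}
\end{equation}
The other two are of the type proved in \cite{dv2}, and here they can be seen as follows. A metaplectic conjugation, which we leave implicit, turns $P_K-1$ into $-2ih(y\cdot\partial_y+1)$. The propagator becomes a dilation, and
\begin{equation}\label{e:RK}
R_Kf(y) = \frac i{2h}\int_0^1s^{-i\sigma}f(sy)\,ds.
\end{equation}
Let $Y,Y'$ be compactly microlocalized cutoffs. If $\eta \ne 0$ on $\WFh Y$, or if $y \ne 0$ on $\WFh Y'$, then only bounded times contribute to $YR_KY'$, which is therefore $\Oh(1/h)$. So if $\WFh Y$ lies in $\{\eta \ne 0\}$ or in $\{y \ne 0\}$, then $YR_KY^*$ is $\Oh(1/h)$, and so is one of $YR_KY'$ and $YR_K^*Y'$. Since $\im R_K \ge 0$, the Cauchy-Schwarz inequality gives
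\[
\|YR_KY'\| \le Ch^{-1}+Ch^{-1/2}\|Y'^*R_KY'\|^{1/2}.
\]
With a partition of unity and elliptic estimates this proves \eqref{e:model}. By the two constants theorem on the halves of the disc $|\sigma|<1/2$, the last bound in \eqref{e:model} holds also for $\sigma=\Oh(1/\log(1/h))$.

The reduction to bounded times, with Egorov's theorem, shows in addition that $R_K$ moves singularities in only two ways. It moves them forward along rays, or it makes them \emph{jump} from $\Lambda_-$ to $\Lambda_+$.

We now compute the jumps. Let $X$ quantize a cutoff in $(\theta,L)$ with values in $[0,1]$, supported close to the points $(\pm\theta_1,0)$ and equal to $1$ near them, with kernel supported in $(U_+\cup U_-)^2$. Let $b_1(\theta) \in [0,1]$ be an even cutoff, equal to $1$ near $\pm\theta_1$, such that $X=\Id$ microlocally near $\supp b_1\times\{0\}$. These are chosen independently of $\ell$, and $\ell$ is so small that $b_1=1$ near $\pm I$. Take $b \in C_0^\infty((0,\infty))$ equal to $1$ on $[0.1,0.6]$. With $\hat f(\eta)$ denoting the unitary semiclassical Fourier transform in $y$, put
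\[
\cP_+f(y) = b(|y|)|y|^{-1+i\sigma}(Xf)(\arg y), \qquad \cP_-f = X\int_0^\infty b(\varrho)\varrho^{i\sigma}\hat f(-\varrho e^{i\theta'})\,d\varrho.
\]
Let $\cS$ be the operator with kernel
\[
\frac{h^{-i\sigma}e^{-\pi\sigma/2}\,\Gamma(1-i\sigma)}{2\pi i}\ b_1(\theta)\big(\cos(\theta-\theta')\big)^{-1+i\sigma}b_1(\theta').
\]
Since $h\sigma \to 0$, this kernel has wavefront set in $L=L'=0$. So the operator
\[
R_K^\flat = R_K-\frac i{2h}\cP_+\cS\cP_-
\]
moves singularities in the same two ways as $R_K$. However, \emph{it makes no jumps between points of homoclinic rays over $0.1 \le r \le 0.4$}. To see this, insert the Fourier inversion formula into \eqref{e:RK}, and for $y\cdot\eta \le -c<0$ write
\[
\int_0^1s^{-i\sigma}e^{isy\cdot\eta/h}ds = \Gamma(1-i\sigma)\Big(\frac{i|y\cdot\eta|}h\Big)^{-1+i\sigma}-\int_1^\infty s^{-i\sigma}e^{isy\cdot\eta/h}ds.
\]
Where the cutoffs equal $1$, the first term gives $\frac i{2h}\cP_+\cS\cP_-$. The second is an oscillatory integral with no stationary point, so it is $e^{iy\cdot\eta/h}$ times a symbol. It gives a pseudodifferential operator, which makes no jumps.

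Now write $A_KA_\infty = \cJ_+\cS\cJ_-+B$, where
\[
\cJ_+ = \frac i{2h}[P,\tilde\chi_K]\cP_+, \qquad \cJ_- = \cP_-A_\infty, \qquad B = [P,\tilde\chi_K]R_K^\flat A_\infty.
\]
These operators are uniformly bounded (for $\cS$ see \eqref{e:S} below). We claim that
\begin{equation}\label{e:nil}
\begin{gathered}
B^5=\Oh(h^\infty), \quad \text{and for } j \ge 1,\\
\cJ_-B^j\cJ_+ \text{ has no wavefront set in } \{L=L'=0\}.
\end{gathered}
\end{equation}
In these products a singularity moves alternately from $0.1<r<0.2$ to $0.3<r<0.4$ under $R_K^\flat$, and back under $R_\infty$. After $R_K^\flat$ or $\cJ_+$ it points outward, so by (i) the next step under $R_\infty$ passes through the lens. No ray visits the lens twice, so a step under $R_K^\flat$ between two such passages is a jump. In $B^5$ the second, third and fourth steps under $R_K^\flat$ are therefore jumps. The third one then joins points of homoclinic rays, which is impossible. In $\cJ_-B^j\cJ_+$, if the singularity starts on $\Lambda_+$ and ends on $\Lambda_-$, then all steps under $R_K^\flat$ are jumps between homoclinic rays, which is again impossible. This proves \eqref{e:nil}.

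Put
\[
\cM = \cJ_-\cJ_+, \qquad \widetilde\cM = \cJ_-(\Id-B)^{-1}\cJ_+.
\]
Factoring out $\Id - B$, we see that $\Id-A_KA_\infty$ is invertible if and only if $\Id-\cS\widetilde\cM$ is, and that a uniform bound for the second inverse gives one for the first. By \eqref{e:nil},
\begin{equation}\label{e:MM}
\cS(\widetilde\cM-\cM)\cS = \Oh(h^\infty), \qquad \widetilde\cM-\cM \to 0 \text{ weakly}.
\end{equation}

Finally we identify $\cM$ for real $\lambda=1+\eps$. The function $v=\cP_+f$ solves $(P-\lambda)v=0$ microlocally over $0.3 \le r \le 0.4$. Continue it as a microlocal solution along the trajectories until they have crossed $0.1 \le r \le 0.2$ on their return. There $\hat v = |\eta|^{-1-i\sigma}f_1(\theta')$ for some $f_1$. We have $f_1=\mathcal U Xf$, where $\mathcal U$ is a microlocally unitary Fourier integral operator quantizing $\Psi_\eps$, uniformly in $\eps$. This is the monodromy construction of \cite{sz}. In the coordinates $(t,\theta)$ and $(t',\theta')$, $P-1$ acts on half densities as $hD_t$ and $hD_{t'}$. The propagator over a fixed time intertwines these, and $\mathcal U$ is its restriction to the energy $1+\eps$.

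Along these trajectories $R_\infty[P,\tilde\chi_K]v = -(1-\tilde\chi_K)v$. On the Fourier side $P_K-\lambda = 2ih(\varrho\partial_\varrho+1+i\sigma)$, so the integrand defining $\cP_-[P,\tilde\chi_\infty]v$ is a derivative, and $\cP_-[P,\tilde\chi_\infty]v = 2ihXf_1$. Hence
\[
\cM = X\mathcal UX+\Oh(h^\infty).
\]
Let $\varphi$ be a primitive of $G(\cdot,\eps)$ on each of $U_\pm$, and write $\cM = e^{i\varphi/h}\cN$. The canonical transformation of $\cN$ preserves $\{L=0\}$.

\subsection{The two estimates}

Below, $C$ denotes absolute constants. The constants $C'$ may depend on $M$ and on the cutoffs, but not on $\ell$.

\begin{proof}[Proof of \eqref{e:log}]
If no $\delta$ worked, then $hN(\lambda)/\log(1/h)$ would be unbounded along a sequence of the first kind in \eqref{e:seq}. So consider such a sequence.

Up to the factors $b_1$, $\cS$ is a convolution operator. We have $|\Gamma(1-i\sigma)|^2 = \pi\sigma/\sinh\pi\sigma$ and $(\log\cos)'' \le -1$. Estimating the Fourier transform of the convolution kernel, cut off to $(-1,1)$, by van der Corput's lemma gives
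\begin{equation}\label{e:S}
\|\cS\| \le C\min(1,e^{-\pi\sigma}), \qquad \|\partial_\theta\cS\|+\|\partial_\theta\cS^*\| \le C|\sigma|+C'.
\end{equation}
The canonical transformation of $\cN$ pulls $L$ back to $kL$, where $k=-1$ at $(\pm\theta_1,0)$ when $\eps = 0$. We may assume that $|k| \le 2$ on the microsupport of $X$. By Egorov's theorem $hD_\theta\,\cN = \cN\Op(k)hD_\theta+\Oh(h)$, and so
\[
\|(\cN f)'\| \le C\|f'\|+C'\|f\|.
\]
Let $\omega$ be the supremum of $|\int_J e^{i\varphi/h}d\theta'|$ over subintervals $J$ of $U_\pm$. Integrating by parts in $\int e^{i\varphi/h}(\cN\cS f_1)\overline{\cS^*f_2}\,d\theta'$, we obtain
\[
\|\cS\cM\cS\| \le \omega\,(C|\sigma|+C').
\]
If $\eps=2h\sigma<0$, then by \eqref{e:G} $|G| \ge M|\eps|/2$, and $1/G$ has total variation at most $8/(M|\eps|)$ on each of $U_\pm$. One more integration by parts gives
\[
\omega \le \frac{12h}{M|\eps|} = \frac6{M|\sigma|}.
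\]
If $\sigma$ is bounded, then $\omega \le |I|+o(1)$, because $G(\cdot,0)$ does not vanish off $\pm I$.

We now choose the parameters. Take $M$ so that $6C/M \le 1/8$. Then take $\sigma_0$ so large that $\|\cS\cM\cS\| \le 1/4$ for $|\sigma| \ge \sigma_0$; for positive $\sigma$ this uses the first bound in \eqref{e:S}. Finally take $\ell$ so small that $|I|(C\sigma_0+C') \le 1/8$. Then $\|\cS\cM\cS\| \le 1/4$ in all cases, and $\|(\cS\cM)^2\| \le 1/2$ for small $h$.

By \eqref{e:MM}, $(\cS\widetilde\cM)^{2j+1} = (\cS\cM)^{2j}\cS\widetilde\cM+\Oh(h^\infty)$, which has norm at most $1/2$ for a large fixed $j$. So $(\Id-A_KA_\infty)^{-1}$ is uniformly bounded, and \eqref{e:glue} gives
\[
\chi R(\lambda)\chi = \chi\big(\tilde\chi_KR_K\chi_K+\tilde\chi_\infty R_\infty\chi_\infty-\tilde\chi_KR_KA_\infty\big)(\Id-A_KA_\infty)^{-1}(\Id-A_K)\chi.
\]
Since $\chi_KA_K=0$, the first term contributes just $\chi\tilde\chi_KR_K\chi_K\chi$. By \eqref{e:model} the other two terms in the bracket are $\Oh(\sqrt{\log(1/h)}/h)$, and $A_K=\Oh(\sqrt{\log(1/h)})$. Hence $N(\lambda) = \Oh(\log(1/h)/h)$.
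\end{proof}

\begin{proof}[Proof of \eqref{e:res}]
It is enough to show that every sequence $h \to 0$ has a subsequence along which there are resonances with $\sigma=\zeta/\log(1/h)$ and $\zeta$ bounded. For $\zeta$ in a compact subset of $\mathbb C$, $\cS$ converges in trace norm to $e^{i\zeta}\cS_0$, where $\cS_0$ has kernel $(2\pi i)^{-1}b_1(\theta)\sec(\theta-\theta')b_1(\theta')$.

The operator $\cM$ is holomorphic and bounded for $|\sigma| \le 1/2$, so it differs by $o(1)$ from its value at $\sigma=0$. At $\sigma=0$, and for fixed smooth $f$, $\cN f$ is, up to $\Oh(h)$, a smooth multiple of the pullback of $f$ by the map $\theta' \mapsto \theta$. The phase $\varphi$ is constant on each of $\pm I$ and has no other critical points. So along a subsequence $\cM$, and by \eqref{e:MM} also $\widetilde\cM$, converges weakly to
\[
\cM_0f(\theta') = 1_{I\cup -I}(\theta')\,m(\theta')f(-\theta'), \qquad |m|=1, \quad |m'| \le C'.
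\]
It follows that
\[
\det(\Id-\cS\widetilde\cM) \longrightarrow \det(\Id-e^{i\zeta}\cS_0\cM_0),
\]
locally uniformly in $\zeta$. Computing the traces from the kernels,
\[
(\tr \cS_0\cM_0)^2-\tr\big((\cS_0\cM_0)^2\big) = -\frac{|I|^2}{2\pi^2}\,m(\theta_1)m(-\theta_1)\tan^2(2\theta_1)+\Oh(|I|^3).
\]
This is not zero if $\ell>0$ is small enough. By Lidskii's theorem $\cS_0\cM_0$ then has a nonzero eigenvalue, so the limiting determinant has a zero. By Hurwitz's theorem there are bounded $\zeta=\zeta(h)$ at which $\Id-\cS\widetilde\cM$ has a kernel. At the corresponding $\lambda$ there is $f$ with $\|f\|=1$ and $f=A_KA_\infty f$.

Suppose that, along a subsequence, $\lambda$ is not a resonance. Then \eqref{e:glue} gives $F(\Id-A_\infty)f=0$, and so $R_\infty f=0$ for $r>0.4$. But $f=A_KA_\infty f$ is singular only at outward pointing covectors over $0.3<r<0.4$, whose rays can reach $0.1<r<0.2$ only through $r>0.4$. By propagation of singularities $A_\infty f=\Oh(h^\infty)$. Hence $f=\Oh(h^\infty)$, a contradiction.
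\end{proof}

\end{document}
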